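\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\moco}{mocolim}
\DeclareMathOperator{\hoco}{hocolim}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coh}{coh}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\modf}{\mathrm{mod}\text{-}}
\newcommand{\D}{\mathbf{D}}
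\newcommand{\yo}{\mathsf{y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}
\title{Metric completions as subcategories of Verdier quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matou\v sek embedded the completion of a triangulated category \(\cS\) with respect to a constant metric \(\cC\) into the Verdier quotient \(\cS/\cC\). We determine the image without any assumption on \(\cS\), show that the embedding is an equivalence precisely when every object has a countable \(\cC\)-precover, and extend the comparison to non-constant metrics. For the bounded derived category of an Ext-finite noetherian hereditary category whose Euler form has finite rank, we prove that the completion with respect to \emph{every} good metric is a thick subcategory of the quotient by the cones of zero-length morphisms. This fails in global dimension two. As an application, we classify the metric completions for all hereditary finite dimensional algebras and all weighted projective curves, including those of wild type.
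\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A good metric on a triangulated category \(\cS\) is a shrinking family \(\cM=\{B_n\}_{n\in\N}\) of subcategories, which play the role of balls around zero. Neeman \cite{Neeman18,Neeman20} attached to it a new triangulated category, the completion \(\fS_{\cM}(\cS)\), whose objects are certain colimits of Cauchy sequences. His motivating example produces \(\D^b(\modf R)\) from the perfect complexes over a noetherian ring \(R\). Completions have since been computed for discrete cluster categories by Cummings and Gratz \cite{CummingsGratz}, and for several classes of hereditary categories by Matou\v sek \cite{MatA,MatB,MatC}.

The simplest metrics are the constant ones, where all balls equal one thick subcategory \(\cC\). For these, \cite[Theorem~1.2]{MatC} provides a fully faithful triangulated functor \(\fS_{\cC}(\cS)\hookrightarrow\cS/\cC\). It also shows that this functor is an equivalence if \(\cC\) is countably generated and the Hom-sets of \(\cS\) are finitely generated modules over a commutative ground ring. Two questions remain. Which objects of the quotient does the completion reach in general? And how much of the comparison survives if the metric is not constant?

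Our first result answers the first question. By \emph{a countable \(\cC\)-precover} of \(X\) we mean a countable family of morphisms \(C_i\to X\) with \(C_i\in\cC\) such that each morphism from an object of \(\cC\) to \(X\) factors through a finite sum of them.

\begin{theorem}[Theorem~\ref{T:Constant}, Corollary~\ref{C:Countable}]\label{T:IntroConstant}
Let \(\cC\) be a thick subcategory of an essentially small triangulated category \(\cS\). Then \(\fS_{\cC}(\cS)\) is the thick subcategory of \(\cS/\cC\) consisting of the objects \(X\) for which \(\Hom_{\cS}(-,X)|_{\cC}\) is a countably presented \(\cC\)-module. It is the whole quotient if and only if every object of \(\cS\) has a countable \(\cC\)-precover.

If the Hom-sets of \(\cS\) are countably generated modules over a commutative ground ring, then countable generation of \(\cC\) suffices for this. If \(\cS\) is countably generated, then countable generation of \(\cC\) is necessary.
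\end{theorem}

A pseudometric space has the same completion as its Hausdorff quotient. The triangulated analogue holds up to the same countability condition.

\begin{theorem}[Theorem~\ref{T:General}, Theorem~\ref{T:Constant}]\label{T:IntroGeneral}
Let \(\cM\) be a good metric on \(\cS\) whose balls contain a thick subcategory \(\cC\), and let \(\overline{\cM}\) be its image in \(\cS/\cC\). Then \(\fS_{\cM}(\cS)\) is the thick subcategory of \(\fS_{\overline{\cM}}(\cS/\cC)\) consisting of the functors whose restriction to \(\cS\) is countably presented. The two completions agree for all such \(\cM\) if and only if every object of \(\cS\) has a countable \(\cC\)-precover.
\end{theorem}

Neeman's example shows that a metric with \(\bigcap_nB_n=0\) can create new objects when \(R\) has infinite global dimension. One may hope that this never happens for regular categories and, more generally, that their completions always lie in the quotient by \(\bigcap_nB_n\). The known classifications support this. They cover representation-finite hereditary algebras \cite{MatA} and, for metrics whose balls are closed under summands, Dedekind domains, tame hereditary algebras \cite{MatB}, and domestic and tubular weighted projective lines \cite[Theorem~1.4]{MatC}. Their proofs rest on explicit knowledge of the thick subcategories, which is out of reach in wild type. Our main result needs no such knowledge.

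\begin{theorem}[Theorem~\ref{T:Hereditary}]\label{T:IntroHereditary}
Let \(\cH\) be an Ext-finite noetherian hereditary abelian category over a field, with Euler form of finite rank. Let \(\cM=\{B_n\}_{n\in\N}\) be any good metric on \(\cS=\D^b(\cH)\), and put \(\cB=\langle\bigcap_nB_n\rangle\). Then \(\fS_{\cM}(\cS)\) is the thick subcategory of \(\cS/\cB\) consisting of the objects \(X\) such that \(\Hom_{\cS}(-,X)|_{\cB}\) is countably presented and \(\Hom_{\cS/\cB}(B_n,X)=0\) for some \(n\).
\end{theorem}

The key point is that the tails of a suitably normalised Cauchy sequence behave like injective objects whose Hom-spaces are measured by the Euler form. Linear algebra then forces the cones of the sequence into \(\cB\).

The hope expressed above is false beyond dimension one. Example~\ref{E:Plane} gives a finite dimensional algebra of global dimension two and a metric with thick balls for which the conclusion of Theorem~\ref{T:IntroHereditary} fails. Example~\ref{E:Infinite} shows that the rank condition cannot be omitted either. We do not know whether the noetherian hypothesis is needed.

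Finally, we make the countability condition explicit. If \(\cB\cap\cH\) is a length category, we read off from its Ext-quiver a set \(\cU\) of simple objects, and let \(\cB_0\) be generated by the countably many remaining simples (Definition~\ref{D:Core}). Otherwise, we put \(\cU=\emptyset\) and \(\cB_0=\cB\).

\begin{theorem}[Theorem~\ref{T:Classification}]
Let \(\cH\) be the category of finite dimensional modules over a hereditary finite dimensional algebra, or the category of coherent sheaves on a weighted projective curve over an algebraically closed field. For every good metric \(\cM\) on \(\cS=\D^b(\cH)\) we have
\[
\fS_{\cM}(\cS)\simeq\big\{X\in\cU^{\perp}/\cB_0:\Hom_{\cS/\cB}(B_n,X)=0\text{ for some }n\big\}.
\]
\end{theorem}

In the tame cases listed above, a completion is either the whole quotient or a subcategory of \(\cS\). This dichotomy breaks down in wild type (Example~\ref{E:Wild}).

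\section{Preliminaries}

\subsection{Notation and conventions}
Throughout, \(\cS\) is an essentially small triangulated category with shift \(\Sigma\). Subcategories are full and replete, and finite sets count as countable. For classes \(\cX,\mathcal Y\) of objects, \(\smd\cX\) is the class of direct summands of objects of \(\cX\), and \(\cX*\mathcal Y\) consists of the middle terms of triangles \(X\to Z\to Y\to\Sigma X\) with \(X\in\cX\) and \(Y\in\mathcal Y\). We write \(\langle\cX\rangle\) for the thick subcategory generated by \(\cX\), and call it \emph{countably generated} if \(\cX\) can be chosen countable. Our orthogonals involve all shifts:
\[
\cX^{\perp}:=\{Y:\Hom(\Sigma^iX,Y)=0\text{ for all }X\in\cX,\ i\in\Z\}.
\]

\subsection{Countably presented modules}
Let \(\Mod\cS\) be the category of additive functors \(\cS^{\mathrm{op}}\to\mathrm{Ab}\), and \(\yo\) the Yoneda embedding. \emph{The module colimit} of a sequence \(\bE=(E_1\to E_2\to\cdots)\) in \(\cS\) is \(\moco\bE:=\varinjlim\yo E_n\). A module is \emph{countably generated} if it is a quotient of a countable coproduct of representables, and \emph{countably presented} if it is the cokernel of a morphism between two such coproducts. Countably presented modules are closed under countable colimits and direct summands. The next lemma is standard.

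\begin{lemma}\label{L:Sequential}
A cohomological functor \(F\in\Mod\cS\) is countably presented if and only if it is the module colimit of a sequence.
\end{lemma}

\begin{proof}
A module colimit is a countable colimit of representables. Conversely, truncating a countable presentation writes \(F\) as the colimit of a sequence of finitely presented modules \(F_n\). Let \(F_n=\Coker\yo(f)\). Since \(F\) is cohomological, \(F_n\to F\) factors through \(\yo(\cone f)\). The map \(\yo(\cone f)\to F\) lifts to some \(F_m\) with \(m>n\). After increasing \(m\), the composite \(F_n\to\yo(\cone f)\to F_m\) is the transition map. By iteration, we interleave a subsequence of \((F_n)\) with a sequence of representables.
\end{proof}

\subsection{Metrics and metric completions}

\begin{definition}[\cite{Neeman18,Neeman20}]
\emph{A good metric} on \(\cS\) is a family \(\cM=\{B_n\}_{n\in\N}\) of subcategories with
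\[
0\in B_n,\qquad B_n*B_n=B_n,\qquad \Sigma^{-1}B_{n+1}\cup B_{n+1}\cup\Sigma B_{n+1}\subseteq B_n.
\]
A sequence \(\bE\) is \emph{Cauchy} if for every \(n\) there is \(k\) such that \(\cone(E_l\to E_m)\in B_n\) whenever \(m\geq l\geq k\). Let \(\fL_{\cM}(\cS)\subseteq\Mod\cS\) consist of the module colimits of Cauchy sequences, and let \(\fC_{\cM}(\cS)\) consist of the modules vanishing on some \(B_n\). \emph{The completion} is \(\fS_{\cM}(\cS):=\fL_{\cM}(\cS)\cap\fC_{\cM}(\cS)\).
\end{definition}

The completion is triangulated, and its distinguished triangles are the colimits of Cauchy sequences of distinguished triangles \cite[Theorem~2.14]{Neeman18}. We identify a triangulated subcategory with the constant metric it defines. For the zero metric, \(\yo\) identifies \(\cS\) with \(\fS_0(\cS)\).

A triangulated functor \(\varphi:\cS\to\cS'\) gives a restriction functor \(\varphi^*:\Mod\cS'\to\Mod\cS\). Its left adjoint \(\varphi_!\) satisfies \(\varphi_!(\moco\bE)\simeq\moco\varphi(\bE)\).

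\begin{theorem}[{\cite[Theorem~1.1]{MatC}}]\label{T:Continuous}
Let \(\{B_n\}\) and \(\{B'_n\}\) be good metrics on \(\cS\) and \(\cS'\) with \(\varphi(B_n)\subseteq B'_n\) for all \(n\). If \(\varphi_!\) maps \(\fS(\cS)\) into \(\fC(\cS')\), then it restricts to a triangulated functor \(\fS(\varphi):\fS(\cS)\to\fS(\cS')\).
\end{theorem}

\begin{theorem}[{\cite[Example~3.9, Theorem~3.23]{Neeman18}}]\label{T:Extension}
Let \(\cS\) be the category of compact objects in a triangulated category \(\cT\) with coproducts. The functor \(T\mapsto\Hom_{\cT}(-,T)|_{\cS}\) sends \(\hoco\bE\) to \(\moco\bE\). It identifies \(\fS_{\cM}(\cS)\) with the triangulated subcategory of \(\cT\) formed by those homotopy colimits \(T\) of Cauchy sequences which satisfy \(\Hom_{\cT}(B_n,T)=0\) for some \(n\).
\end{theorem}

We do not assume that balls are closed under summands. The following lemma takes care of this.

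\begin{lemma}\label{L:Kernel}
Let \(\cM=\{B_n\}\) be a good metric and \(\cB:=\langle\bigcap_nB_n\rangle\). Then \(\{\smd B_n\}\) is a good metric, and \(\cB=\bigcap_n\smd B_n\). Moreover, \(\fS_{\cB}(\cS)\cap\fC_{\cM}(\cS)\) is a thick subcategory of \(\fS_{\cB}(\cS)\) and a triangulated subcategory of \(\fS_{\cM}(\cS)\).
\end{lemma}

\begin{proof}
Adding complementary summands to the outer terms of a triangle shows that \(\smd B_n\) is closed under extensions. So \(\{\smd B_n\}\) is a good metric, and its intersection is thick. Put \(\cB':=\bigcap_nB_n\). If \(Y\oplus Y'\in B_{n+1}\), then the cone \(Y\oplus\Sigma Y\) of the endomorphism \(0\oplus1\) lies in \(B_n\). Hence \(Y\oplus\Sigma Y\in\cB'\) for all \(Y\in\bigcap_n\smd B_n\), which gives \(\cB=\bigcap_n\smd B_n\).

Let \(\bE\) be a sequence whose maps \(e_n:E_n\to E_{n+1}\) have cones \(T_n\in\cB\). Put \(D_1:=0\) and \(D_{n+1}:=\Sigma(T_n\oplus\Sigma D_n)\). The maps \(e_n\oplus0:E_n\oplus D_n\to E_{n+1}\oplus D_{n+1}\) have cones \(T_n\oplus\Sigma D_n\oplus D_{n+1}\in\cB'\), and the module colimit is unchanged. Thus \(\fS_{\cB'}(\cS)=\fS_{\cB}(\cS)\). The identity functor between these categories is triangulated, so they have the same triangles. Every \(\cB'\)-Cauchy sequence of objects or triangles is \(\cM\)-Cauchy. Finally, \(\fC_{\cM}(\cS)\) is stable under shifts and summands, and triangles in a completion evaluate to long exact sequences. The last claim follows.
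\end{proof}

\section{Completions and Verdier quotients}

In this section, we fix a thick subcategory \(\cC\subseteq\cS\) with quotient functor \(\pi:\cS\to\cS/\cC\). We treat arbitrary metrics in Subsection~\ref{SS:General} and constant ones in Subsection~\ref{SS:Constant}. We use the well-known fact that cohomological functors vanishing on \(\cC\) are the same as cohomological functors on \(\cS/\cC\); see \cite{BIK,IKM} for systematic accounts.

\subsection{The quotient metric}\label{SS:General}

\begin{definition}
\emph{A \(\cC\)-localising sequence} for \(X\in\cS\) is a sequence \(\bE\) with \(E_1=X\) such that all its maps have cones in \(\cC\) and \(\moco\bE\) vanishes on \(\cC\).
\end{definition}

\begin{lemma}\label{L:Unit}
The functor \(\pi^*\) is fully faithful, and the unit \(F\to\pi^*\pi_!F\) is invertible for every cohomological \(F\) vanishing on \(\cC\). In particular, if \(\bE\) is a \(\cC\)-localising sequence for \(X\), then \(\pi\) induces isomorphisms
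\[
\varinjlim\Hom_{\cS}(Y,E_n)\simeq\Hom_{\cS/\cC}(Y,X)\qquad\text{for all }Y\in\cS.
\]
\end{lemma}

\begin{proof}
By the universal property of \(\pi\), the functor \(\pi^*\) is fully faithful, and its image consists of the modules inverting all morphisms with cone in \(\cC\). Our \(F\) is such a module, so the unit at \(F\) is invertible. For \(F=\moco\bE\) we have \(\pi_!F\simeq\moco\pi(\bE)\simeq\yo(\pi X)\).
\end{proof}

\begin{theorem}\label{T:General}
Let \(\cM=\{B_n\}\) be a good metric with \(\cC\subseteq B_n\) for all \(n\), and let \(\overline B_n\) be the essential image of \(B_n\) under \(\pi\). Then \(\overline{\cM}:=\{\overline B_n\}\) is a good metric on \(\cS/\cC\), and there is a fully faithful triangulated functor
\[
\fS(\pi):\fS_{\cM}(\cS)\longrightarrow\fS_{\overline{\cM}}(\cS/\cC).
\]
Its essential image is thick and consists of those \(G\) for which \(\pi^*G\) is countably presented.
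\end{theorem}

\begin{proof}
Suppose that \(\pi X\simeq\pi Y\) with \(Y\in B_n\). Since \(\cC\) is thick, there are morphisms \(X\to Z\leftarrow Y\) with cones in \(\cC\). Then \(Z\in B_n*\cC\subseteq B_n\) and \(X\in\cC*B_n\subseteq B_n\). Thus \(\pi^{-1}(\overline B_n)=B_n\). As every triangle in \(\cS/\cC\) is isomorphic to the image of a triangle in \(\cS\), it follows that \(\overline{\cM}\) is a good metric.

Each \(F\in\fS_{\cM}(\cS)\) is cohomological and vanishes on \(\cC\), so \(F\simeq\pi^*\pi_!F\) by Lemma~\ref{L:Unit}. This has three consequences. First, \(\pi_!F\) vanishes on some \(\overline B_n\), so Theorem~\ref{T:Continuous} provides \(\fS(\pi)\). Second, \(\fS(\pi)\) is fully faithful. Third, \(\pi^*G\) is countably presented for every \(G\) in the image.

Conversely, let \(G=\moco\mathbf Z\in\fS_{\overline{\cM}}(\cS/\cC)\) with \(\mathbf Z\) Cauchy, and let \(F:=\pi^*G\) be countably presented. By Lemma~\ref{L:Sequential}, we have \(F=\moco\mathbf Y\) for some sequence \(\mathbf Y\) in \(\cS\). Let \(z_m\in G(Z_m)\) and \(y_k\in F(Y_k)\) be the canonical elements. We construct increasing sequences \((k_n)\) and \((m_n)\), a diagram
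\[
E_1\xrightarrow{a_1}Y_{k_1}\xrightarrow{b_1}E_2\xrightarrow{a_2}Y_{k_2}\xrightarrow{b_2}\cdots
\]
in \(\cS\), and isomorphisms \(u_n:\pi E_n\to Z_{m_n}\) such that:
\begin{enumerate}[label=(\arabic*)]
\item \(F(a_n)(y_{k_n})=G(u_n)(z_{m_n})\),
\item \(a_{n+1}b_n\) is a transition map of \(\mathbf Y\),
\item \(u_{n+1}\pi(b_na_n)u_n^{-1}\) is a transition map of \(\mathbf Z\).
\end{enumerate}
Start with \(m_1=1\), \(E_1=Z_1\), \(u_1=1\), and any \(a_1\) satisfying (1). Suppose that \(a_n\) and \(u_n\) are given. Choose \(m>m_n\) and \(\beta:\pi Y_{k_n}\to Z_m\) with \(G(\beta)(z_m)=y_{k_n}\). By (1), the morphism \(\beta\pi(a_n)u_n^{-1}\) represents \(z_{m_n}\), so it becomes the transition map after increasing \(m\). Put \(m_{n+1}:=m\). By the calculus of fractions, \(\beta=u_{n+1}\pi(b_n)\) for some \(b_n:Y_{k_n}\to E_{n+1}\) and some isomorphism \(u_{n+1}\). This gives (3). Next, choose \(k>k_n\) and \(a_{n+1}:E_{n+1}\to Y_k\) satisfying (1). Then \(a_{n+1}b_n\) represents \(y_{k_n}\), so (2) holds after increasing \(k\). Put \(k_{n+1}:=k\).

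By (2), we have \(\moco\bE\simeq F\). By (3) and \(\pi^{-1}(\overline B_j)=B_j\), the sequence \(\bE\) is Cauchy. Since \(F\) vanishes on some ball, \(F\in\fS_{\cM}(\cS)\), and \(\pi_!F\simeq G\). The image is thick because countably presented modules are closed under summands.
\end{proof}

\subsection{Constant metrics}\label{SS:Constant}
For \(\cM=\cC\), the metric \(\overline{\cM}\) is zero, and \(\fS(\pi)\) is the embedding \(\fS_{\cC}(\cS)\hookrightarrow\cS/\cC\) of \cite[Theorem~1.2]{MatC}. From now on, we treat it as an inclusion. Note that \(X\) has a countable \(\cC\)-precover exactly when \(\Hom_{\cS}(-,X)|_{\cC}\) is countably generated.

\begin{theorem}\label{T:Constant}
For \(X\in\cS\) the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item \(\pi X\) lies in the thick subcategory \(\fS_{\cC}(\cS)\subseteq\cS/\cC\),
\item \(X\) has a \(\cC\)-localising sequence,
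\item the \(\cC\)-module \(\Hom_{\cS}(-,X)|_{\cC}\) is countably presented.
\end{enumerate}
Furthermore, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item \(\fS_{\cC}(\cS)=\cS/\cC\),
\item every object of \(\cS\) has a countable \(\cC\)-precover,
\item the functor of Theorem~\ref{T:General} is an equivalence for every good metric whose balls contain \(\cC\).
\end{enumerate}
\end{theorem}

\begin{proof}
``(i)\(\Leftrightarrow\)(ii)'' Clearly (ii) implies (i). If (i) holds, then there is a \(\cC\)-localising sequence \(\bE\) with \(\pi X\simeq\pi E_1\). By Lemma~\ref{L:Unit}, this isomorphism is represented by some \(X\to E_n\), whose cone then lies in \(\cC\). So \(X\to E_n\to E_{n+1}\to\cdots\) is \(\cC\)-localising.

``(ii)\(\Leftrightarrow\)(iii)'' Consider sequences of triangles
\[
C_n\longrightarrow X\longrightarrow E_n\longrightarrow\Sigma C_n,\qquad C_n\in\cC,
\]
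whose transition maps are the identity on \(X\). By axiom TR3, every sequence in \(\cC\) with compatible maps to \(X\) extends to such a sequence of triangles. So does every sequence which starts at \(X\) and has all cones in \(\cC\). The maps \(E_n\to E_{n+1}\) always become invertible under \(\pi\), so their cones lie in \(\cC\). By the colimit of the long exact sequences, \(\moco\bE\) vanishes on \(\cC\) if and only if \(\varinjlim\Hom(-,C_n)\to\Hom(-,X)\) is invertible on \(\cC\). Now apply Lemma~\ref{L:Sequential} to the triangulated category \(\cC\).

``(a)\(\Leftrightarrow\)(b)'' By (iii), condition (a) implies (b). Assume (b), and let \((C_i\to X)_{i\in\N}\) be a countable precover. Choose triangles \(Y_n\to\bigoplus_{i\leq n}C_i\to X\to\Sigma Y_n\). The kernel of the epimorphism \(\bigoplus_i\yo C_i\to\Hom(-,X)|_{\cC}\) is the union of the images of the modules \(\Hom(-,Y_n)|_{\cC}\). These are countably generated by (b). Hence (iii) holds for every \(X\).

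``(a)\(\Leftrightarrow\)(c)'' Condition (a) is a special case of (c). If (a) holds, then \(\pi^*\yo Z\) is countably presented for every \(Z\in\cS/\cC\), by (ii) and Lemma~\ref{L:Unit}. So is \(\pi^*\moco\mathbf Z\) for every sequence \(\mathbf Z\), and Theorem~\ref{T:General} gives (c).
\end{proof}

Part (i) below is the small object argument of \cite[Lemma~4.10]{MatB} and \cite{MatC}, with additional bookkeeping.

\begin{corollary}\label{C:Countable}
\begin{enumerate}[label=(\roman*)]
\item Let \(\cS\) be linear over a commutative ring, with countably generated Hom-modules. If \(\cC\) is countably generated, then \(\fS_{\cC}(\cS)=\cS/\cC\).
\item If \(\cS\) is countably generated and \(\fS_{\cC}(\cS)=\cS/\cC\), then \(\cC\) is countably generated.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let \(\cX\) be a countable shift-stable generating set of \(\cC\), and let \(E_1\in\cS\). Once \(E_m\) is defined, list morphisms \(f_{m,1},f_{m,2},\ldots\) from objects of \(\cX\) to \(E_m\) which include generators of \(\Hom(C,E_m)\) for each \(C\in\cX\). Define \(E_n\to E_{n+1}\) by taking the cone of the sum of the morphisms \(f_{m,j}\) with \(m,j\leq n\), each composed with \(E_m\to E_n\). Then \(\moco\bE\) vanishes on \(\cX\), hence on \(\cC\). So \(\bE\) is \(\cC\)-localising.

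(ii) Choose a \(\cC\)-localising sequence for each member \(G\) of a countable generating set of \(\cS\). Let \(\cC'\subseteq\cC\) be generated by the cones of the maps in these sequences. The sequences are also \(\cC'\)-localising, so Lemma~\ref{L:Unit} gives \(\Hom_{\cS/\cC'}(C,G)=0\) for all \(C\in\cC\) and all \(G\). Hence every \(C\in\cC\) is zero in \(\cS/\cC'\), and \(\cC=\cC'\).
\end{proof}

\begin{example}
Let \(\cS\) be the category of perfect complexes over a commutative noetherian ring. By the Hopkins--Neeman theorem \cite{Neeman92}, \(\cC\) consists of the complexes supported in some specialisation closed set \(V\). We claim that \(X\) lies in \(\fS_{\cC}(\cS)\) if and only if \(V\cap\Supp X\) is a countable union of closed sets.

Let \((C_i\to X)\) be a countable precover and \(\mathfrak p\in V\cap\Supp X\). Some morphism from a shifted Koszul complex on \(\mathfrak p\) to \(X\) is non-zero at \(\mathfrak p\), so \(\mathfrak p\in\Supp C_i\) for some \(i\). Thus \(V\cap\Supp X=\bigcup_i(\Supp C_i\cap\Supp X)\).

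Conversely, let \(V\cap\Supp X\) be a countable union of closed sets. The corresponding thick subcategory \(\cC'\) is countably generated, so \(X\) has a \(\cC'\)-localising sequence \(\bE\). Its terms are supported in \(\Supp X=V(r_1,\ldots,r_k)\). A morphism \(C\to E_n\) with \(C\in\cC\) is killed by a power of \(r_1\), so it factors through the cone of this power on \(C\). Repeating this for \(r_2,\ldots,r_k\), we factor it through \(\cC'\). Hence \(\bE\) is \(\cC\)-localising.
\end{example}

\section{Hereditary categories}\label{sec:hereditary}

In this section, \(K\) is a field and \(\cH\) is an essentially small \(K\)-linear abelian category. We assume that \(\cH\) is noetherian and hereditary, and that its Hom- and Ext-spaces are finite dimensional. We also assume that the Euler form
\[
\chi(X,Y):=\dim_K\Hom(X,Y)-\dim_K\Ext^1(X,Y)
\]
has \emph{finite rank}. This means that the functions \(\chi(-,Y)\) span a finite dimensional \(\Q\)-vector space, or equivalently that the functions \(\chi(X,-)\) do. We fix a good metric \(\cM=\{B_n\}\) on \(\cS:=\D^b(\cH)\) and put \(\cB:=\langle\bigcap_nB_n\rangle\).

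We normalise Cauchy sequences in Subsection~\ref{SS:Normal}, prove the main theorem in Subsection~\ref{SS:Embedding}, and test its hypotheses in Subsection~\ref{SS:Counter}.

\subsection{Wide subcategories and a normal form}\label{SS:Normal}
Let \(\vec{\cH}\) be the locally noetherian Grothendieck category whose noetherian objects form \(\cH\) \cite{Gabriel}. It is hereditary by Baer's criterion, since \(\Ext^2(X,-)\) commutes with filtered colimits for \(X\in\cH\). Hence every object of \(\cT:=\D(\vec{\cH})\) is the sum of its shifted cohomologies \cite[Proposition~4.4.15]{Krause21}. Moreover, \(\cT\) is the homotopy category of injectives of \(\vec{\cH}\), so its compact objects form \(\cS\) \cite[Proposition~2.3]{Krause05}. Using Theorem~\ref{T:Extension}, we regard all completions as subcategories of \(\cT\). In this section, orthogonals are taken in \(\cT\).

A subcategory \(\cW\subseteq\cH\) is \emph{wide} if it is closed under kernels, cokernels and extensions. The assignment \(\cW\mapsto\langle\cW\rangle\) is a bijection from wide subcategories of \(\cH\) to thick subcategories of \(\cS\), with inverse \(\cC\mapsto\cC\cap\cH\) \cite[Theorem~5.1]{Bruning}.

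Let \(\vec{\cW}\subseteq\vec{\cH}\) consist of the filtered colimits of objects of \(\cW\). An object \(N\) lies in \(\vec{\cW}\) if and only if every morphism from an object of \(\cH\) to \(N\) factors through \(\cW\) \cite[Section~4.1]{CB}. The category \(\vec{\cW}\) is the locally noetherian category attached to \(\cW\), and its inclusion is exact. So it is closed under kernels and cokernels, each of its objects is a directed union of subobjects from \(\cW\), and \(\vec{\cW}\cap\cH=\cW\).

We attach to the metric the wide subcategories
\[
\cW_n:=\cH\cap\langle\cH\cap\smd B_n\rangle,\qquad \cW:=\bigcap_n\cW_n.
\]
Observe that
\begin{equation}\label{eq:cohomology}
C\in B_{n+|i|}\quad\Longrightarrow\quad H^iC\in\cW_n,
\end{equation}
because \(H^iC\) is a summand of \(\Sigma^iC\). The next lemma is a variant of \cite[Lemma~4.5]{MatB}.

\begin{lemma}\label{L:Wide}
We have \(\cW_{n+1}\subseteq\smd B_n\). Consequently, \(\cW=\cB\cap\cH\) and \(\cB=\langle\cW\rangle\).
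\end{lemma}

\begin{proof}
The class \(\cX:=\cH\cap\smd B_{n+1}\) is closed under extensions. As \(\cH\) is hereditary, all triangles defining \(\Sigma^i\cX*\Sigma^j\cX\) split when \(i>j\). We can therefore reorder iterated extensions. It follows that each \(W\in\cW_{n+1}\) is a summand of an object
\[
Y\in\Sigma^{-a}\cX*\Sigma^{-a+1}\cX*\cdots*\Sigma^{a}\cX
\]
for some \(a\geq1\). Let \(Y_0\in\Sigma^{-1}\cX*\cX*\Sigma\cX\subseteq\smd B_n\) be the middle part of this filtration. The factors before it have cohomology in degrees \(\geq2\), and the factors after it have cohomology in degrees \(\leq-2\). Hence \(H^0Y\simeq H^0Y_0\). So \(W\) is a summand of \(H^0Y_0\), and thus of \(Y_0\). The consequence follows from Lemma~\ref{L:Kernel}.
\end{proof}

Boundedness of the objects of the completion was observed for hereditary rings in \cite{MatA}. We need a more precise statement.

\begin{proposition}\label{P:Normal}
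Let \(E\in\fS_{\cM}(\cS)\). Then \(E\) has bounded cohomology, and each \(M=H^iE\) has the following properties:
\begin{enumerate}[label=(\roman*)]
\item \(M\in\cW_s^{\perp}\) for some \(s\),
\item \(M\) is the union of a chain \(F_1\subseteq F_2\subseteq\cdots\) of noetherian subobjects with \(F_{n+1}/F_n\in\cW_n\).
\end{enumerate}
\end{proposition}

\begin{proof}
Write \(E=\hoco\bE\) with \(\bE\) Cauchy, and choose \(r\) with \(\Hom(B_r,E)=0\). Given \(j\), choose \(k\) such that \(C_m:=\cone(E_k\to E_m)\in B_j\) for all \(m\geq k\). Form a triangle \(E_k\to E\to N\to\Sigma E_k\). We claim:
\begin{equation}\label{eq:factor}
\text{every morphism \(f:Y\to N\) with \(Y\in\cS\) factors through an object of \(B_j\).}
\end{equation}
Indeed, complete the identity of \(E_k\) and the map \(E_m\to E\) to a morphism of triangles, with third component \(c_m:C_m\to N\). The composite \(Y\to N\to\Sigma E_k\) vanishes in \(\Sigma E\), hence in some \(\Sigma E_m\) by compactness. So it lifts to \(g:Y\to C_m\). The difference \(f-c_mg\) factors through \(E\), hence through some \(E_{m'}\), hence through \(c_{m'}\). Thus \(f\) factors through \(C_m\oplus C_{m'}\in B_j\).

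Take \(j=r\). For large \(|i|\) we have \(H^iE\simeq H^iN\), so \(\Sigma^{-i}H^iE\) is a summand of both \(N\) and \(E\). By \eqref{eq:factor}, every morphism from an object of \(\cS\) to this summand factors through \(B_r\), and is therefore zero. Hence \(H^iE=0\) for large \(|i|\).

Now fix \(i\), and put \(s:=r+|i|+1\). For \(X\in\cH\cap\smd B_s\), the objects \(\Sigma^{-i}X\) and \(\Sigma^{-i-1}X\) lie in \(\smd B_r\). Since \(\Sigma^{-i}M\) is a summand of \(E\), we get \(\Hom(X,M)=0=\Ext^1(X,M)\). This proves (i).

For (ii), fix \(n\) and a noetherian subobject \(Y\subseteq M\), and take \(j=n+|i|\). By \eqref{eq:factor} and \eqref{eq:cohomology}, every morphism from an object of \(\cH\) to \(H^iN\) factors through \(\cW_n\). Thus \(H^iN\in\vec{\cW}_n\). The outer terms of the exact sequence
\[
H^iE_k\longrightarrow M\longrightarrow H^iN\longrightarrow H^{i+1}E_k
\]
are noetherian. So there is a subobject \(W\subseteq H^iN\) in \(\cW_n\) which contains the image of \(Y\) and has the same image in \(H^{i+1}E_k\) as \(H^iN\). The preimage \(F\subseteq M\) of \(W\) is noetherian and contains \(Y\), and \(M/F\simeq H^iN/W\in\vec{\cW}_n\).

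The object \(M=\varinjlim H^iE_m\) is a countable union of noetherian subobjects. By the previous paragraph, it is the union of a chain of noetherian subobjects \(F_n\) with \(M/F_n\in\vec{\cW}_n\). Then \(F_{n+1}/F_n=\Ker(M/F_n\to M/F_{n+1})\) lies in \(\vec{\cW}_n\cap\cH=\cW_n\).
\end{proof}

\subsection{The embedding theorem}\label{SS:Embedding}
Let \(M\), \(s\) and \((F_n)\) be as in Proposition~\ref{P:Normal}. For \(W\in\cW_s\), applying \(\Hom(W,-)\) to \(0\to F_m\to M\to M/F_m\to0\) gives
\begin{equation}\label{eq:euler}
\begin{gathered}
\Hom(W,F_m)=0,\qquad \Ext^1(W,M/F_m)=0,\\
\dim_K\Hom(W,M/F_m)=\dim_K\Ext^1(W,F_m)=-\chi(W,F_m).
\end{gathered}
\end{equation}
In particular, \(\chi(W,F_m)=0\) if and only if \(F_m\in W^{\perp}\).

The following proposition is the core of the paper. Its last step is the classical device of recovering an object from a copresentation by an injective cogenerator.

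\begin{proposition}\label{P:Rigid}
In this situation, \(F_{n+1}/F_n\in\cW\) for all sufficiently large \(n\).
\end{proposition}

\begin{proof}
Let \(\Lambda_n\) be the \(\Q\)-span of the functions \(\chi(-,F_m)\) with \(m\geq n\). These spaces are finite dimensional and decreasing, so there is \(t\geq s\) with \(\Lambda_n=\Lambda_t\) for all \(n\geq t\). Define
\[
\cK:=\{W\in\cW_s:\chi(W,F_m)=0\text{ for all }m\geq t\},\qquad \cV:=\cW_s\cap\cK^{\perp}.
\]
Then \(\cV\) is wide. By \eqref{eq:euler}, we have \(F_m\in\cK^{\perp}\) for \(m\geq t\). Hence \(F_{m'}/F_m\in\cV\) for \(m'\geq m\geq t\). It therefore suffices to show that \(\cV\subseteq\cW_j\) for every \(j\geq t\).

Since \(\Lambda_j=\Lambda_t\), there is a finite set \(P\) of integers \(\geq j\) such that the functions \(\chi(-,F_m)\) with \(m\in P\) span \(\Lambda_t\). Put
\[
N:=\bigoplus_{m\in P}M/F_m.
\]
This object is the union of a chain of subobjects from \(\cV\cap\cW_j\). By \eqref{eq:euler}, for \(W\in\cW_s\) the space \(\Hom(W,N)\) is finite dimensional and \(\Ext^1(W,N)=0\). Moreover, if \(\Hom(W,N)=0\), then \(\chi(W,F_m)=0\) for all \(m\in P\), hence for all \(m\geq t\), so \(W\in\cK\).

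Let \(V\in\cV\). A basis of \(\Hom(V,N)\) defines a morphism \(V\to N^{d}\). As \(V\) is noetherian, this morphism factors as \(V\xrightarrow{f}V'\subseteq N^d\) with \(V'\in\cV\cap\cW_j\). The kernel and image of \(f\) lie in \(\cV\). Since \(\Ext^1(\Img f,N)=0\), every morphism \(\Ker f\to N\) extends to \(V\). But every morphism \(V\to N\) vanishes on \(\Ker f\). Hence \(\Hom(\Ker f,N)=0\), so \(\Ker f\in\cK\cap\cK^{\perp}=0\).

Thus every object of \(\cV\) embeds into an object of \(\cV\cap\cW_j\). Applying this also to \(\Coker f\in\cV\), we obtain an exact sequence \(0\to V\to V'\to V''\) with \(V',V''\in\cW_j\). As \(\cW_j\) is wide, \(V\in\cW_j\).
\end{proof}

\begin{theorem}\label{T:Hereditary}
For every good metric \(\cM\) on \(\cS=\D^b(\cH)\) we have
\[
\fS_{\cM}(\cS)=\fS_{\cB}(\cS)\cap\bigcup_n\cW_n^{\perp}=\fS_{\cB}(\cS)\cap\fC_{\cM}(\cS).
\]
Hence \(\fS_{\cM}(\cS)\) is triangle equivalent to the thick subcategory of \(\cS/\cB\) consisting of the objects \(X\) such that \(\Hom_{\cS}(-,X)|_{\cB}\) is countably presented and \(\Hom_{\cS/\cB}(B_n,X)=0\) for some \(n\).
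\end{theorem}

\begin{proof}
Let \(E\in\fS_{\cM}(\cS)\). By Proposition~\ref{P:Normal}, it is a finite sum of shifts of objects \(M=\hoco F_n\), each lying in some \(\cW_s^{\perp}\subseteq\cB^{\perp}\). By Proposition~\ref{P:Rigid}, the sequence \((F_n)\) is Cauchy with respect to \(\cB\). So the first category is contained in the second.

Let \(E\in\fS_{\cB}(\cS)\cap\cW_n^{\perp}\). By Proposition~\ref{P:Normal} for the constant metric \(\cB\), its cohomology lies in degrees \([-a,a]\) for some \(a\). Let \(C\in B_{n+a+1}\). By heredity, only the summands \(\Sigma^{-l}H^lC\) with \(|l|\leq a+1\) can map non-trivially to \(E\). These lie in \(\langle\cW_n\rangle\) by \eqref{eq:cohomology}, so \(\Hom(C,E)=0\). Thus the second category is contained in the third.

By Lemma~\ref{L:Kernel}, the third category is a triangulated subcategory of the first and a thick subcategory of \(\fS_{\cB}(\cS)\). The description inside \(\cS/\cB\) now follows from Theorem~\ref{T:Constant} and Lemma~\ref{L:Unit}.
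\end{proof}

\begin{corollary}\label{C:Extremes}
\begin{enumerate}[label=(\roman*)]
\item If \(\bigcap_nB_n=0\), then \(\fS_{\cM}(\cS)=\{X\in\cS:\Hom(B_n,X)=0\text{ for some }n\}\).
\item Let \(\cS=\langle G\rangle\) for one object \(G\). Then \(\fS_{\cM}(\cS)\) is the whole of \(\cS/\cB\) if and only if \(\cB\) is countably generated and \(\cW_n=\cW\) for large \(n\).
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is the case \(\cB=0\). The conditions in (ii) are sufficient by Corollary~\ref{C:Countable}(i). If equality holds, then \(\cB\) is countably generated by Corollary~\ref{C:Countable}(ii). Moreover, for some \(n\) no shift of an object of \(\cW_n\) maps non-trivially to \(G\) in \(\cS/\cB\). So \(\cW_n\) vanishes in \(\cS/\cB\), which means that \(\cW_n=\cW\).
\end{proof}

\subsection{Two counterexamples}\label{SS:Counter}
In both examples, the balls are thick and \(\cB=0\), yet the completion contains an object outside \(\cS\). So Theorem~\ref{T:Hereditary} fails for them. The first example comes from a line in a quantum projective plane.

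\begin{example}[Global dimension two]\label{E:Plane}
Let \(q\in K^{\times}\) have infinite order. Consider the quiver with vertices \(0,1,2\) and three arrows \(x,y,z\) from \(d\) to \(d+1\) for \(d=0,1\). Let \(A\) be the algebra whose modules are the representations \(V_0\to V_1\to V_2\) satisfying
\[
yx=qxy,\qquad zx=xz,\qquad zy=yz.
\]
It is finite dimensional of global dimension two. Put \(\cS:=\D^b(\modf A)\).

For \(\lambda\in K\), let \(T_\lambda\) be the module of dimension vector \((1,1,1)\) with \(x=0\), \(y=\lambda\) and \(z=1\). The indecomposable projectives \(P_0,P_1,P_2\) have dimension vectors \((1,3,6)\), \((0,1,3)\), \((0,0,1)\). The elements \(x\) and \(y-\lambda z\) generate a submodule of \(P_0\) of dimension vector \((0,2,5)\) with quotient \(T_\lambda\). Counting dimensions, their only relation is \((y-q\lambda z)x=qx(y-\lambda z)\). So there is a resolution \(0\to P_2\to P_1^2\to P_0\to T_\lambda\to0\), and \(\Ext^*(T_\lambda,V)\) is the cohomology of
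\[
V_0\xrightarrow{\ v\,\mapsto\,(xv,\ (y-\lambda z)v)\ }V_1\oplus V_1\xrightarrow{\ (a,b)\,\mapsto\,(y-q\lambda z)a-qxb\ }V_2.
\]
This complex is acyclic if both maps \(x\) of \(V\) are bijective. It is also acyclic if \(V=T_\mu\) with \(\mu\notin\{\lambda,q\lambda\}\).

Put \(B_n:=\langle T_{q^{-m}}:m\geq n\rangle\). An object \(X\in\bigcap_nB_n\) lies in \(\langle T_{q^{-1}},\ldots,T_{q^{-k}}\rangle\) for some \(k\). The right orthogonal of this category contains \(B_{k+1}\), and hence \(X\). So \(X=0\), and \(\cB=0\).

Define a module \(M\) by \(M_d=K[t]\) for \(d=0,1,2\), with the maps \(M_d\to M_{d+1}\) given by
\[
x(t^j)=t^j,\qquad y(t^j)=q^{d-j}t^{j+1},\qquad z(t^j)=t^{j+1}.
\]
The relations hold, and \(M\in B_1^{\perp}\) since \(x\) acts bijectively. Let \(F_n\subseteq M\) consist of the polynomials of degree at most \(n+d\) at the vertex \(d\). Then \(M=\bigcup_nF_n\) and \(F_n/F_{n-1}\simeq T_{q^{-n}}\). So the infinite dimensional module \(M\) lies in the completion.
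\end{example}

\begin{example}[Infinite rank]\label{E:Infinite}
Let \(\cH\) be the category of finite dimensional representations of the quiver \(0\leftarrow1\leftarrow2\leftarrow\cdots\). It satisfies all our assumptions except the one on the rank. Its indecomposable projectives form a chain \(P_0\subseteq P_1\subseteq\cdots\) with simple quotients \(S_n=P_n/P_{n-1}\). Put \(B_n:=\langle S_m:m\geq n\rangle\), so that \(\cB=0\), and let \(M:=\bigcup_nP_n\). The maps \(\Hom(P_n,M)\to\Hom(P_{n-1},M)\) are bijective, so \(M\in B_1^{\perp}\). Thus \(M\) lies in the completion but not in \(\cS\).
\end{example}

\section{Completions for hereditary algebras and weighted projective curves}

We keep the assumptions and notation of Section~\ref{sec:hereditary}. By Theorem~\ref{T:Hereditary}, it remains to compute \(\fS_{\cB}(\cS)\). We do this when \(\cW\) is a length category in Subsection~\ref{SS:Length}, and deduce the classification in Subsection~\ref{SS:Classification}.

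\subsection{Wide subcategories of finite length}\label{SS:Length}
Assume that every object of the abelian category \(\cW=\cB\cap\cH\) has finite length in \(\cW\). Simple objects are understood in \(\cW\) and up to isomorphism.

\begin{definition}\label{D:Core}
A simple object \(S\) is \emph{abundant} if \(\chi(S',-)=\chi(S,-)\) for uncountably many simples \(S'\). Let \(\cU\) be the smallest set of simples which contains the abundant ones and satisfies
\[
S\in\cU,\quad \Ext^1(S,S')\neq0\quad\Longrightarrow\quad S'\in\cU
\]
for all simples \(S'\). Let \(\cB_0\) be the thick subcategory generated by the simples outside \(\cU\). The orthogonal \(\cU^{\perp}\) is taken in \(\cS\).
\end{definition}

For a hereditary algebra, a simple object of \(\cW\) is abundant precisely when uncountably many simples of \(\cW\) share its dimension vector.

\begin{proposition}\label{P:Length}
We have \(\cB_0\subseteq\cU^{\perp}\). The natural functor \(\cU^{\perp}/\cB_0\to\cS/\cB\) is fully faithful, with essential image \(\fS_{\cB}(\cS)\).
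\end{proposition}

\begin{proof}
The functions \(\chi(S,-)\) lie in a finite dimensional \(\Q\)-vector space, so there are only countably many of them. Hence only countably many simples lie outside \(\cU\). They belong to \(\cU^{\perp}\) by Schur's lemma and the closure property of \(\cU\).

By Corollary~\ref{C:Countable}(i) and Theorem~\ref{T:Constant}, each \(X\in\cU^{\perp}\) has a \(\cB_0\)-localising sequence. Its terms lie in \(\cU^{\perp}\). Since \(\cU\) and \(\cB_0\) generate \(\cB\), the sequence is also \(\cB\)-localising. So \(X\in\fS_{\cB}(\cS)\). By Lemma~\ref{L:Unit}, the same sequence computes the morphisms into \(X\) in both quotients. This proves full faithfulness.

For the converse, apply Proposition~\ref{P:Normal} to the constant metric \(\cB\). It suffices to treat an object \(M=\bigcup_nF_n\in\cW^{\perp}\) with all \(F_{n+1}/F_n\) in \(\cW\). Its image in \(\cS/\cB\) is \(F_1\), so we need to show that \(F_1\in\cU^{\perp}\). After refining the chain, each \(F_{n+1}/F_n\) is simple or zero. Let \(\Omega\) be the countable set of simples which occur.

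A simple \(S\) lies in \(\Omega\) if and only if \(\Hom(S,M/F_n)\neq0\) for some \(n\). By \eqref{eq:euler}, this holds if and only if \(\chi(S,F_n)\neq0\) for some \(n\). So membership in \(\Omega\) depends only on \(\chi(S,-)\). As \(\Omega\) is countable, it contains no abundant simple.

If \(S\notin\Omega\), then all \(F_n\) lie in \(S^{\perp}\), so \(\Omega\subseteq S^{\perp}\). Thus the complement of \(\Omega\) has the closure property of Definition~\ref{D:Core}, and it contains \(\cU\). In particular, \(F_1\in S^{\perp}\) for all \(S\in\cU\).
\end{proof}

\subsection{The classification}\label{SS:Classification}
The category \(\modf A\) over a hereditary finite dimensional algebra satisfies our assumptions, and all its wide subcategories are length categories.

Let \(\X\) be a weighted projective curve over an algebraically closed field, that is, a smooth projective curve with finitely many weighted points. The category \(\coh\X\) is noetherian, hereditary and Ext-finite, and its derived category has a Serre functor (see \cite{Elagin}). Its Grothendieck group is generated by the structure sheaf and the simple sheaves. For a simple sheaf \(S\) at an unweighted point, \(\chi(-,S)\) is the rank function, and there are only finitely many other simple sheaves. So the Euler form has finite rank. We use the following result.

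\begin{theorem}[{Elagin \cite[Theorem~D]{Elagin}}]\label{T:Elagin}
Let \(\cB\subseteq\D^b(\coh\X)\) be thick. Then \(\cB\) is the right orthogonal of an exceptional collection of torsion sheaves, or \(\cB\cap\coh\X\) is equivalent to the category of finite dimensional nilpotent representations of a quiver.
\end{theorem}

\begin{theorem}\label{T:Classification}
Let \(\cH\) be \(\modf A\) or \(\coh\X\) as above, let \(\cM=\{B_n\}\) be a good metric on \(\cS=\D^b(\cH)\), and put \(\cB=\langle\bigcap_nB_n\rangle\). If \(\cB\cap\cH\) is a length category, take \(\cU\) and \(\cB_0\) from Definition~\ref{D:Core}. Otherwise, put \(\cU=\emptyset\) and \(\cB_0=\cB\). Then there is a triangulated equivalence
\[
\fS_{\cM}(\cS)\simeq\big\{X\in\cU^{\perp}/\cB_0:\Hom_{\cS/\cB}(B_n,X)=0\text{ for some }n\big\}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{T:Hereditary}, it suffices to identify \(\fS_{\cB}(\cS)\) with \(\cU^{\perp}/\cB_0\). In the length case, this is Proposition~\ref{P:Length}. Otherwise \(\cH=\coh\X\), and \(\cB\) is the right orthogonal of an exceptional collection by Theorem~\ref{T:Elagin}. Applying the Serre functor, we see that \(\cB\) is also the left orthogonal of an exceptional collection. So its inclusion has a right adjoint \cite[Theorem~3.2]{Bondal}. Hence every object has a \(\cB\)-precover, and \(\fS_{\cB}(\cS)=\cS/\cB\) by Theorem~\ref{T:Constant}.
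\end{proof}

For hereditary algebras and weighted projective lines, \(\cS\) is generated by a tilting object. So Corollary~\ref{C:Extremes}(ii) decides exactly when the completion is the whole quotient. We finish with a completion of a kind that does not occur in the tame classifications.

\begin{example}\label{E:Wild}
Let \(K\) be uncountable and algebraically closed, and let \(\cH\) be the category of finite dimensional representations of the wild quiver
\[
1\rightrightarrows2\longrightarrow3\rightrightarrows4.
\]
Let \(R_\lambda\), \(\lambda\in\mathbb P^1(K)\), be the indecomposables of dimension vector \((0,0,1,1)\), and fix one indecomposable \(S\) of dimension vector \((1,1,0,0)\). These are pairwise Hom-orthogonal bricks, so they are the simples of a wide subcategory \(\cW\). Put \(\cB:=\langle\cW\rangle\).

The \(R_\lambda\) are abundant, \(S\) is not, and \(\Ext^1(R_\lambda,S)=0\). Hence \(\cU=\{R_\lambda\}\) and \(\cB_0=\langle S\rangle\). Every representation supported on \(\{1,2\}\) lies in \(\cU^{\perp}\), while no non-zero representation supported on \(\{3,4\}\) does. So \(\cU^{\perp}\) is the derived category of the Kronecker quiver \(1\rightrightarrows2\). It is equivalent to \(\D^b(\coh\mathbb P^1)\), with \(S\) corresponding to a point. We conclude that
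\[
\fS_{\cB}(\cS)\simeq\D^b(\coh\mathbb P^1)/\langle S\rangle\simeq\D^b(\modf K[t]).
\]
This category is not Hom-finite, so it is not a subcategory of \(\cS\). It is not the whole of \(\cS/\cB\) either, by Corollary~\ref{C:Countable}(ii).
\end{example}

\end{document}
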